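# Exact Dynamic Exponents and Crossover Time of Weakly Coupled Fe₂/V₁₃ Magnetic Superlattice Models

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Metropolis dynamics of the layered XY model of the Fe₂/V₁₃ superlattice is studied analytically as a function of the ratio $R$ of inter- to intralayer exchange. Two-sided bounds are proved for runs started from an equilibrium configuration. At and below the Berezinskii–Kosterlitz–Thouless (BKT) temperature of one layer, the spin autocorrelation decays as $t^{-\eta/2}$ and the run-to-run variance of the magnetization grows as $t^{1-\eta/2}$, where $\eta$ is the planar correlation exponent. These laws hold up to the time $R^{-2/(2-\eta)}$, at which the relative magnetization of adjacent layers saturates. On the critical line, the dynamic exponent is exactly $z=2$ up to times $R^{-8/7+\varepsilon}$, and the relaxation exponents tend to $c_1=1/16$ and $c_U=1$ as $R\to0$. For the fully ordered start, $c_U\ge1$ is proved for every $R$.

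## 1. INTRODUCTION

In an iron–vanadium superlattice, the exchange across the vanadium spacer can be varied over a wide range. These systems are therefore convenient for following the passage between three-dimensional (3D) and two-dimensional (2D) critical behavior. Much less is known about the dynamics of this passage than about its statics.

Murtazaev and Mutailamov [1] simulated an XY model of Fe₂/V₁₃ by the short-time method [2]. They found $z=1.95(3)$, $1.99(3)$, and $2.51(3)$ at $R=1$, $0.8$, and $0.01$, and concluded that the dynamics changes substantially at weak coupling. The limiting exponents and the time scale of the change were left undetermined.

Five-loop calculations give $z\approx2.02$ for the 3D XY class [3]. For a single plane, simulations and spin-wave theory indicate $z\approx2$ [4, 5]. Renormalization-group arguments predict that coupled planes behave as 2D systems below a length $R^{-1/(2-\eta)}$ [6, 7], and recent static simulations support this [8]. The rigorous dynamic bound $z\ge2$ of Masaoka, Soejima, and Watanabe [9], based on [10], is one-sided. The static exponent of a single plane has recently been determined rigorously in [11].

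Here we prove matching upper and lower bounds for the coupled model, uniformly in $R$ and without a spin-wave approximation. They give exact exponents for the quasi-2D regime and, at and below the BKT temperature, the exact exponent of its duration. Theorems 1 and 4 use only classical tools. Theorems 2 and 3 also use the static results of the preprint [11], stated in Section 3.

## 2. METHOD OF INVESTIGATION

In the short-time method, many runs are made from one initial configuration. The mean magnetization and the Binder cumulant are fitted to

$$M(t)\sim t^{-c_1},\qquad U(t)=\frac{M^{(2)}}{M^2}-1\sim t^{c_U},\qquad c_1=\frac{\beta}{\nu z},\quad c_U=\frac dz. \tag{1}$$

We estimate such quantities by variational inequalities.

Consider $N$ spins $S_x=e^{i\theta_x}$ on a bipartite graph of degree five, with bounded nearest-neighbor couplings and Gibbs weight $e^{-H}$. Write $(f,h)=\langle\bar fh\rangle$ and $\|f\|^2=(f,f)$. Let $E_X$ denote the conditional average over the spins in a set $X$. The letters $c,C$ denote positive constants independent of $R$, the time, and the system size. The sign $\asymp$ means equality up to such constants.

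Each spin proposes a uniformly distributed angle at unit rate and accepts it with probability $\min(1,e^{-\Delta H})$. Let $P_t=e^{-t\mathcal L}$ be the evolution operator. Single-spin conditional densities are bounded above and below, so

$$\mathcal E(f):=(f,\mathcal Lf)\asymp\sum_x\|f-E_xf\|^2. \tag{2}$$

Put $\|W\|_*=\sup_f|(W,f)|/\mathcal E(f)^{1/2}$. For a set $B$ of bounded size, comparison with the uniform measure gives $\|f-E_Bf\|^2\le C\sum_{x\in B}\|f-E_xf\|^2$. Hence, for disjoint sets of bounded size,

$$\Big\|\sum_Bu_B\Big\|_*^2\le C\sum_B\|u_B\|^2\qquad\text{if all }E_Bu_B=0. \tag{3}$$

The adjoint of $\partial_x=\partial/\partial\theta_x$ is $\partial_x^*V=-\partial_xV+V\partial_xH$, and $E_x\partial_x^*V=0$. The spectral theorem, with $se^{-2s}\le1$ and $(1-e^{-s})^{-1}\le1+1/s$, gives

$$\|P_tW\|\le t^{-1/2}\|W\|_*, \tag{4}$$

$$|(W,f)|^2\le(f,(1-P_t)f)\,\big(\|W\|^2+t^{-1}\|W\|_*^2\big). \tag{5}$$

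We use (5) as a dynamic version of the classical Bogoliubov inequality [12]. The opposite bound adapts the polynomial method of [9, 10] and the detectability estimate of [13].

**Lemma 1.** *Let $t\ge1$ and $n=\lceil\sqrt t\rceil$. There is an operator $0\le\Phi\le1$ such that*

$$(f,(1-P_t)f)\le C(f,(1-\Phi)f)$$

*for all $f$. Moreover, $E_X(1-\Phi)f=0$ whenever $X$ contains every site within distance $3n$ of those on which $f$ depends.*

*Proof.* Let $\Pi_e$ and $\Pi_o$ be the products of $E_x$ over the even and odd sites. Put $\Theta=\Pi_e\Pi_o\Pi_e$, so that $0\le\Theta\le1$.

Given $h$, start from $\psi_0=\Pi_o\Pi_eh$ and apply the even projections one at a time, obtaining $\psi_1,\psi_2,\dots,\Theta h$. For odd $y$, the norm $\|(1-E_y)\psi_i\|$ is initially zero. It can increase only when a neighbor of $y$ is averaged, and then by at most $\|\psi_i-\psi_{i-1}\|$. For even $y$, $(1-E_y)\Theta h=0$. By (2),

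$$\mathcal E(\Theta h)\le C\sum_i\|\psi_i-\psi_{i-1}\|^2=C(h,\Theta(1-\Theta)h).$$

Define a polynomial of degree $n$ by

$$p(\cos^2\omega)=\Big(\frac{\sin n\omega}{n\tan\omega}\Big)^2,\qquad0\le\omega\le\frac\pi2.$$

It satisfies $p(1)=1$ and $0\le p(s)\le s$ on $[0,1]$. Since $\tan\omega\ge\omega$,

$$n^2(1-s)p(s)\le\min(1,n^2\omega^2)\le C(1-p(s)).$$

Put $\Phi=p(\Theta)$ and write $\Phi f=\Theta h$, using the polynomial $p(s)/s$. Then $n^2\mathcal E(\Phi f)\le C(f,(1-\Phi)f)$. The first claim follows from

$$(f,(1-P_t)f)\le2\|f-\Phi f\|^2+2t\,\mathcal E(\Phi f).$$

For $k\le n$, the function $\Theta^kf$ is obtained from $f$ by projections $E_x$ with $x\in X$. Thus $E_X\Theta^kf=E_Xf$, and $p(1)=1$ gives the second claim. ∎

## 3. DESCRIPTION OF MODEL

In the model of [1], an iron atom has four neighbors in the other monolayer of its Fe₂ film and one neighbor across the spacer. The two monolayers of a film together form a square lattice, which we call a layer.

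We label sites by $(x_1,x_2,j)$ on a periodic lattice of even side $L$, with $N=L^3$. The sites $(x_1,x_2,j)$ and $(x_1,x_2,j+1)$ are coupled when $x_1+x_2+j$ is even. Each site $x$ thus has one interlayer partner $x^*$, and

$$H=-K\sum_{\text{intralayer }xy}\cos(\theta_x-\theta_y)-KR\sum_{\text{pairs }xx^*}\cos(\theta_x-\theta_{x^*}). \tag{6}$$

Here $K=J_\parallel/k_BT$ lies in a fixed compact subset of $(0,\infty)$, and $0<R\le1$. Negative $R$ is reduced to this case by reversing every second layer. All sites are equivalent under the lattice symmetries. In all statements, $L$ is sufficiently large given the other parameters.

Let $G_{xy}=(S_x,S_y)$. With $|x|$ the maximum norm, define

$$\chi(r)=\sum_{x\text{ in the layer of }0,\ |x|\le r}G_{0x},\qquad g=G_{xx^*}.$$

For $M_q=\sum_xe^{iqj}S_x$ and $q\in(2\pi/L)\mathbb Z$, the dynamic observables are

$$A(t)=(S_0,P_tS_0),\qquad D_q(t)=N^{-1}(M_q,(1-P_t)M_q). \tag{7}$$

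The average $D(t)$ of $D_q(t)$ over $q$ is the same quantity, per spin, for the magnetization of one layer.

Suppose that all runs start from one configuration drawn from equilibrium. Then $A(2t)$ is the mean square of the run-averaged spin, and $D_0(2t)$ is the mean run-to-run variance of the total magnetization, divided by $N$. These correspond to $M^2$ and $N(M^{(2)}-M^2)$ in (1). For this start we therefore define the exponents by $A\sim t^{-2c_1}$ and $D_0/A\sim t^{c_U}$. The exponent $z$ is defined by $D(t)\sim\chi(t^{1/z})$.

We use the following static results.

**(a)** Correlations are nonnegative and increase with the couplings [14].

**(b)** The Gaussian inequality for plane rotators [15] gives

$$0\le\langle\bar S_xS_y\bar S_uS_v\rangle\le2(G_{xy}G_{uv}+G_{xu}G_{yv}+G_{xv}G_{yu}).$$

**(c)** The model is reflection positive in the midplane of each spacer. Hence $G_{xy^*}\le g$ if $x,y$ lie in one layer and their bonds cross the same spacer. Gaussian domination [16] gives, for real $h$,

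$$\Big\|\sum_{\text{pairs}}h_{xx^*}(S_x-S_{x^*})\Big\|^2\le\frac2{KR}\sum_{\text{pairs}}h_{xx^*}^2. \tag{8}$$

**(d)** Let $K_c(R)$ be the coupling at which the susceptibility becomes infinite. Let $G^B$ be the correlation in a finite set $B\ni0$ with free boundary. By the Lieb–Rivasseau inequality [15, 17], if

$$\sum_{x\in B,\ y\notin B}K_{xy}G^B_{0x}<1, \tag{9}$$

where $K_{xy}$ are the couplings in (6), then $K<K_c(R)$.

**(e)** In a single plane, correlations decay exponentially exactly when $K<K_{\rm BKT}$ [18]. Take a square of $m\times m$ plaquettes with boundary angles fixed at zero. Let $Z(a)$ be its partition function with weights $\exp[K\cos(\nabla_e\theta+a_e)]$ on the bonds touching the interior, and put

$$Q_a(u)=-\frac{d^2}{ds^2}\ln Z(a+su)\Big|_{s=0}.$$

For a uniform twist $u=(u_1,u_2)$, symmetry gives $Q_0(u)=\Upsilon_mm^2(u_1^2+u_2^2)$. Fourier expansion of $Z$ identifies $4\pi^2\Upsilon_m$ with the dual height variance called $a_m$ in [11].

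The following facts are proved in [11, Theorems 1.1, 2.4, 2.5 and Sections 2, 4, 6]. The limit $\Upsilon=\lim\Upsilon_m$ exists. For $K\ge K_{\rm BKT}$, the infinite-volume free correlation at distance $r$ along an axis is $r^{-\eta+o(1)}$, where

$$\eta=\frac1{2\pi\Upsilon}\le\frac14,\qquad\eta(K_{\rm BKT})=\frac14.$$

Together with (a) and the Messager–Miracle-Solé inequality [19], this gives, for every $\varepsilon>0$,

$$\chi(r)\ge cr^{2-\eta-\varepsilon}\qquad(K\ge K_{\rm BKT}). \tag{10}$$

## 4. RESULTS AND DISCUSSION

**Theorem 1.** *For all $K$, $R$, $q$, and $t\ge1$,*

$$D(t)\le C\chi(\sqrt t),\qquad D_q(t)\ge\frac{c\,\chi(\sqrt t)}{1+Rgt},\qquad D_\pi(t)\le\frac1{KR}.$$

*In particular, $D(t)\asymp\chi(\sqrt t)$ for $t\le1/(Rg)$.*

Write $X\approx s^a$ if $cs^{a-\varepsilon}\le X\le Cs^{a+\varepsilon}$ for every $\varepsilon>0$, with constants depending only on $\varepsilon$ and $K$.

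**Theorem 2.** *Let $K\ge K_{\rm BKT}$ and $t_\times=R^{-2/(2-\eta)}$. For all $q$ and $1\le t\le t_\times$,*

$$A(t)\approx t^{-\eta/2},\qquad D_q(t)\approx t^{1-\eta/2}.$$

*For all $t\ge1$,*

$$D_\pi(t)\approx\min(t,t_\times)^{1-\eta/2}.$$

*Thus $z=2$, $c_1=\eta/4$, and $c_U=1$ up to $t_\times$, and the exponent of $t_\times$ is sharp. At $K_{\rm BKT}$, $t_\times=R^{-8/7}$.*

**Theorem 3.** *Let $K=K_c(R)$ and $\varepsilon>0$. For $1\le t\le cR^{-8/7+\varepsilon}$,*

$$D(t)\asymp\chi(\sqrt t)\ge c\sqrt t,\qquad A(t)\le Ct^{-1/8+\varepsilon},\qquad D_q(t)\le Ct^{7/8+\varepsilon}.$$

*For each $t\ge1$, the bounds $A(t)\ge ct^{-1/8-\varepsilon}$ and $D_q(t)\ge ct^{7/8-\varepsilon}$ hold once $R<R_0(t,\varepsilon)$. The constants depend only on $\varepsilon$.*

**Theorem 4.** *Start from $\theta\equiv0$, at any $K$ and $R$. Let $M$ and $M^{(2)}$ be the mean and the mean squared modulus of $N^{-1}\sum_xS_x(t)$. There is $c>0$ such that $NU(t)\ge ct$ whenever $|M(t)|\ge2e^{-ct}$. Hence the power laws (1) require $c_U\ge1$.*

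### 4.1. Proof of Theorem 1

Let $\Sigma_r$ be the sum of the spins of one layer over $|x|\le r$. By (a), $\|\Sigma_{2r}\|^2\ge cr^2\chi(r)$. A sum over a square of diameter at most $r$, with coefficients of modulus at most one, has squared norm at most $Cr^2\chi(r)$. Cutting a large square into such squares and using the triangle inequality gives

$$\chi(\lambda r)\le C\lambda^2\chi(r),\qquad\|\Sigma_r\|^2\asymp r^2\chi(r)\qquad(\lambda,r\ge1). \tag{11}$$

*Upper bounds.* Let $n=\lceil\sqrt t\rceil$. Divide the lattice into columns $B$ that run through all layers and have rectangular cross sections with sides between $3n$ and $6n$. Let $B'$ be a square column of side at most $Cn$ containing the $3n$-neighborhood of $B$.

Write a linear combination of spins as $f=\sum_Bf_B$. By Lemma 1, $(f_{B_1},(1-\Phi)f_{B_2})=0$ unless the two columns touch. Also,

$$(f_B,(1-\Phi)f_B)=(f_B-E_{B'}f_B,(1-\Phi)f_B)\le\|f_B-E_{B'}f_B\|\,(f_B,(1-\Phi)f_B)^{1/2}.$$

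Therefore

$$(f,(1-P_t)f)\le C\sum_B\|f_B-E_{B'}f_B\|^2\le C\sum_B\|f_B\|^2. \tag{12}$$

For the magnetization of one layer, (11) and (12) give $D(t)\le C\chi(n)$. Since $M_\pi$ is a sum of $N/2$ terms $\pm(S_x-S_{x^*})$, inequality (8) gives $D_\pi\le1/(KR)$.

*Lower bound.* Put $\phi(x)=(1-|x|/2n)_+$. For $y$ in layer $j$, define

$$V_y=e^{iqj}\sum_{x\text{ in layer }j}\phi(x-y)S_x,\qquad W=\sum_y\partial_y^*V_y.$$

Integration by parts gives

$$|(W,M_q)|=N\sum_x\phi(x)G_{0x}\ge\tfrac12N\chi(n). \tag{13}$$

Since $|\partial_y^*V_y|\le1+C|V_y|$, relations (3) and (11) give $\|W\|_*^2\le CNn^2\chi(n)$. The commutator $[\partial_y,\partial_x^*]=\partial_y\partial_xH$ gives

$$\|W\|^2=N\sum_x\phi(x)^2G_{0x}+\sum_{\text{bonds }xy}K_{xy}\big\langle\cos(\theta_x-\theta_y)\,|V_x-V_y|^2\big\rangle.$$

The first term is at most $CN\chi(n)$. An intralayer bond contributes at most $C\chi(n)$, because the coefficients of $V_x-V_y$ are $O(1/n)$.

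For an interlayer bond, expand the square and use (b). The sum of $G_{xv}$ over $v$ in a square of side $O(n)$ in an adjacent layer is at most $C\chi(n)$. To see this, add its translates by the $\asymp n^2$ even in-plane vectors of length at most $n$, and apply the Cauchy–Schwarz inequality to the two block sums. The bond therefore contributes at most $CR[gn^2\chi(n)+\chi(n)^2]$.

Next, apply (8) with $h=1$ on the bonds going upward from the square $|x|\le n$. Since $G_{xy^*}\le g$, the sum of the spins at their lower ends has squared norm at most $C(n^2/R+gn^4)$. The same holds for the spins whose bonds go downward. Hence $R\chi(n)\le C(1+Rgn^2)$, and

$$\|W\|^2\le CN\chi(n)(1+Rgn^2).$$

Inserting (13) and the two norm bounds into (5) proves the lower bound. ∎

### 4.2. Averaging a spin in one layer

Fix $0<b<\eta/2$. If $K<K_{\rm BKT}$, we set $\eta=1/4$ in all upper bounds. Constants may now depend on $b$.

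Let $\langle\cdot\rangle_0$ denote the average in a finite square with arbitrary fixed boundary spins and no interlayer bonds. Let $\|\cdot\|_p$ be its $L^p$ norm. We use the same notation for products of such measures over layers.

We first show that aligned boundary spins maximize the stiffness:

$$Q_a(u)\le Q_0(u). \tag{14}$$

This is a rotator form of the inequality of Regev and Stephens-Davidowitz [20], also used in [11]. Ginibre's substitution $\theta=\varphi+\psi$, $\theta'=\varphi-\psi$ gives

$$Z(v+w)Z(v-w)=\iint\exp\Big[2K\sum_e\cos(\nabla_e\varphi+v_e)\cos(\nabla_e\psi+w_e)\Big]d\varphi\,d\psi.$$

Expanding the exponential shows that this is a positive semidefinite kernel in $(v,w)$. The Cauchy–Schwarz inequality yields

$$Z(a)^2Z(su)^2\le Z(a+su)Z(a-su)Z(0)^2,$$

and the terms of order $s^2$ give (14).

Furthermore, the mean of $\cos(\nabla_e\theta+a_e)$ is largest at $a=0$ [21]. Thus $Z(a)/Z(0)$ decreases with $K$, and $\Upsilon_m$ increases with $K$. The estimates below are consequently uniform for $K\le K_{\rm BKT}$.

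The next construction plays the role of the McBryan–Spencer rotation [22]. Averaging the torque over small cells replaces the bare coupling by $\Upsilon$.

Let $r_k=r_0e^{\delta k}$. Choose a smooth function $0\le\alpha\le1$ that equals one near the closed unit disk and has compact support in the open disk of radius $e^\delta$. Put $\alpha_k(x)=\alpha(x/r_k)$ and define

$$\Gamma_k=K\sum_{\text{intralayer }e}\nabla_e\alpha_k\,\sin\nabla_e\theta.$$

Draw a square grid of spacing $m$ through the origin. Let $\hat\Gamma_k$ be the planar conditional average of $\Gamma_k$ over the cell interiors. For large $r_0$, it depends only on grid spins in the annulus between $r_k$ and $r_{k+1}$. It is invariant under a common rotation of these spins. For $0<s<1$, set

$$F_0=S_0,\qquad F_{k+1}=F_k-s(1+i\hat\Gamma_k)F_k. \tag{15}$$

**Lemma 2.** *The parameters $\delta,\alpha,m,r_0,s$ and a number $\gamma>0$ can be chosen so that, in every square containing the disk of radius $r_k$,*

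$$\|F_k\|_{2+4\gamma}\le Cr_k^{-b},\qquad|\langle S_0\rangle_0|\le Cr_k^{-b}.$$

*Proof.* Consider one step of (15) that fits inside the square, and let $\partial=\sum_x\alpha_k(x)\partial_x$. Then

$$\langle\Gamma_kX\rangle_0=\langle\partial X\rangle_0,\qquad\partial F_k=iF_k.$$

Since $F_k$ depends only on grid spins, $\langle(1+i\hat\Gamma_k)F_k\rangle_0=0$. Hence all $F_k$ have the same mean, and the second claim follows from the first.

Taking $X=|F_k|^2\Gamma_k$ gives

$$\langle|F_k|^2\hat\Gamma_k^2\rangle_0=\Big\langle|F_k|^2\big[\langle\partial\Gamma_k\mid\text{grid}\rangle_0-\operatorname{Var}_0(\Gamma_k\mid\text{grid})\big]\Big\rangle_0.$$

Given the grid, the cells are independent. Each contributes $Q_a(\nabla\alpha_k)$ to the bracket, where $a$ encodes its boundary spins. By (14), the bracket is at most

$$\sum_{\text{cells}}Q_0(\nabla\alpha_k)+K\sum_{e\subset\text{grid}}(\nabla_e\alpha_k)^2\ \longrightarrow\ \Big(\Upsilon_m+\frac Km\Big)\int|\nabla\alpha|^2\qquad(r_k\to\infty).$$

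The infimum of the integral is $2\pi/\delta$, the capacity of the annulus.

Fix $b<b'<\eta/2$. Take $\delta$ so small that $v:=(e^{2b'\delta}-1)^{-1}$ exceeds $1/(\eta\delta)$. Then choose $\alpha$, $m$, and $r_0$, in that order, so that the bracket is at most $v$ for every $k$. With $s=1/(1+v)$,

$$\|F_{k+1}\|_2^2\le[(1-s)^2+s^2v]\,\|F_k\|_2^2=e^{-2b'\delta}\|F_k\|_2^2.$$

Thus $\|F_k\|_2\le Cr_k^{-b'}$.

The substitution $\theta\to\theta-\lambda\alpha_k$ leaves $|F_k|$ unchanged. Taylor's formula for the energy therefore gives

$$\langle|F_k|^4e^{\lambda\Gamma_k}\rangle_0\le e^{C\lambda^2}\langle|F_k|^4\rangle_0.$$

By Jensen's inequality, the same holds for $\hat\Gamma_k$. It follows that $\|F_{k+1}\|_4\le C\|F_k\|_4$, so $\|F_k\|_4$ grows at most as a power of $r_k$. Interpolation between $L^2$ and $L^4$ proves the claim for small $\gamma$. ∎

### 4.3. Restoring the interlayer coupling

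Take a column of side $\rho$ and fix all spins outside it. Relative to the decoupled layers, its Gibbs weight is $\prod_je^{I_j}$, where $I_j$ is the sum of $KR\cos(\theta_x-\theta_{x^*})$ across spacer $j$. Put $\kappa=R\rho^{2-2b}$.

**Lemma 3.** *For coefficients $|c_x|\le1$, sums over one layer or one spacer of the column satisfy, for $p\ge2$,*

$$\Big\|\sum c_xS_x\Big\|_p\le C\sqrt p\,\rho^{2-b},\qquad\Big\|R\sum c_x\bar S_xS_{x^*}\Big\|_p\le C\sqrt p\,\kappa. \tag{16}$$

*If $\kappa$ is below a sufficiently small constant, the coupled column satisfies*

$$|\langle X\rangle_{\rm col}|\le C\|X\|_{1+\gamma} \tag{17}$$

*for functions of three consecutive layers. For functions $X,Y$ of single layers at distance $l$,*

$$|\operatorname{Cov}_{\rm col}(X,Y)|\le C2^{-l}\|X\|_4\|Y\|_4. \tag{18}$$

*Proof.* Take points $x_1,\dots,x_p$ in one layer. Let $d_i$ be one plus the distance from $x_i$ to the nearest other point or to the boundary. Condition on the spins outside separated squares of size $\asymp d_i$ about the points. Lemma 2 gives

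$$\Big|\Big\langle\prod_iS_{x_i}^{\pm1}\Big\rangle_0\Big|\le\prod_iCd_i^{-b}.$$

We sum over positions using the nearest-neighbor graphs of [23]. Bound $(\rho/d_i)^{1/2}$ by a sum over the $p$ possible nearest objects. The product over $i$ becomes a sum of $p^p$ terms, each described by a graph with one outgoing edge per point.

Average each term over uniform positions in the square, removing leaves one at a time. Each removal costs a constant. A remaining cycle costs a constant per vertex, since $(\rho/(1+|x|))^{1/2}$ has bounded mean square. Thus the mean of $\prod_i(\rho/d_i)^{1/2}$ is at most $(Cp)^p$.

As $4b<1/2$, Jensen's inequality bounds the means of $\prod_i(\rho/d_i)^b$ and $\prod_i(\rho/d_i)^{2b}$ by $(Cp)^{p/2}$. Expanding even moments proves (16).

Now write $e^{I_j}=1+w_j$. By (16), $\|w_j\|_p\le C_p\kappa$ for $\kappa\le1$. The even-indexed $w_j$ are independent, as are the odd-indexed ones. A product of $l$ distinct factors therefore has $L^p$ norm at most $(C_{2p}\kappa)^l$.

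Expand $\prod_j(1+w_j)$ into intervals of consecutive spacers. For small $\kappa$, removing one coupling $I_j$ changes the partition function by at most a factor of two. This follows by induction on the number of couplings present: the relative contribution of the intervals through $j$ is at most

$$\sum_{l\ge1}l\,2^{l+1}(C\kappa)^l\le\frac12.$$

In $\langle X\rangle_{\rm col}$, keep the intervals touching the layers of $X$ and resum the others. The number of choices of total length $l$ is polynomial in $l$. By Hölder's inequality, each contributes at most $C(C\kappa)^l\|X\|_{1+\gamma}$. This proves (17).

For (18), apply the same expansion to two copies of the column and the observable $\frac12(\bar X-\bar X')(Y-Y')$. A term vanishes by antisymmetry unless an interval joins the two layers. Summing the remaining terms gives (18). ∎

### 4.4. Proof of Theorem 2

First let $t\le t_b:=cR^{-1/(1-b)}$. Here $c$ is so small that Lemma 3 applies to all the columns of side $O(\sqrt{t_b})$ used below. We may assume that $t$ is large, since $A\le1$ and $D_q\le Ct$ give the upper bounds at bounded times.

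*Static bounds.* Apply (16) and (17) to $|\Sigma_r|^2$, and then to $I_j$ with $\rho\asymp\sqrt{t_b}$. Averaging over the exterior spins gives

$$\chi(r)\le Cr^{2-2b}\quad(r\le\sqrt{t_b}),\qquad Rg\le C/t_b. \tag{19}$$

*Upper bound on $D_q$.* By (16) and (18), each conditional variance in (12), for $f=M_q$, is at most $CLn^{4-2b}$. There are $O(L^2/n^2)$ columns, so

$$D_q(t)\le Ct^{1-b}. \tag{20}$$

*Upper bound on $A$.* Define the interlayer torque

$$\Gamma_k^\perp=KR\sum_x\alpha_k(x)\sin(\theta_x-\theta_{x^*}).$$

Apply (17) in a column of side $\asymp r_k$. Lemma 2, (16), and Hölder's inequality give, in the full Gibbs measure,

$$\|F_k\|\le Cr_k^{-b},\qquad\|\Gamma_k^\perp F_k\|\le CRr_k^{2-3b}. \tag{21}$$

Let $\Gamma_{k,B}$ be the part of $\Gamma_k$ on bonds touching the cell interior $B$, and let $\hat\Gamma_{k,B}$ be its planar conditional average. With $\partial_x^*$ and $E_B$ referring to the coupled model, we have the identity

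$$(1+i\hat\Gamma_k)F_k=W_k+Y_k,$$

where

$$W_k=i\sum_x\alpha_k(x)\partial_x^*F_k-iF_k\sum_B(\Gamma_{k,B}-E_B\Gamma_{k,B}),$$

$$Y_k=-i\Gamma_k^\perp F_k-iF_k\sum_B(E_B\Gamma_{k,B}-\hat\Gamma_{k,B}).$$

Each factor $1-s-is\hat\Gamma_l$ of $F_k$ has modulus at least $1-s$ and bounded derivatives. A spin enters at most one such factor, so $|\partial_xF_k|\le C|F_k|$. There are $O(r_k^2)$ relevant cells, and $|\Gamma_{k,B}|\le C/r_k$. Since $F_k$ does not depend on the cell interiors, (3) and (21) give

$$\|W_k\|_*\le Cr_k^{1-b}.$$

The interlayer bonds change the conditional measure of one cell by $O(R)$. The cell sum in $Y_k$ is therefore at most $CRr_k$ in modulus, and (21) gives

$$\|Y_k\|\le CRr_k^{2-3b}.$$

Choose $k$ with $r_k\asymp\sqrt t$. By (15), $S_0=F_k+s\sum_{l<k}(W_l+Y_l)$. Using (4) and $Rt^{1-b}\le C$, we obtain

$$\|P_tS_0\|\le Cr_k^{-b}+C\sum_{l<k}\big(t^{-1/2}r_l^{1-b}+Rr_l^{2-3b}\big)\le Ct^{-b/2}.$$

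Since $A(2t)=\|P_tS_0\|^2$, this gives

$$A(t)\le Ct^{-b}. \tag{22}$$

*Extension to $t_\times$.* Take $b$ close to $\eta/2$. Then $t/t_b\le Ct^\varepsilon$ for $1\le t\le t_\times$. By the spectral theorem, $A(t)$ and $D_q(t)/t$ decrease with $t$. Together with (11), this extends (19), (20), and (22) to times $t\le t_\times$ and lengths $r\le\sqrt{t_\times}$, with an arbitrarily small loss in the exponents.

*Lower bounds.* Theorem 1, (10), and (19) give the lower bound on $D_q$.

For $A$, let $r\ge n$ and apply (12) to $\Sigma_r$:

$$Cr^4A(t)\ge(\Sigma_r,P_t\Sigma_r)\ge cr^2\chi(r)-Cr^2\chi(n).$$

By (10) and the upper bound on $\chi(n)$, the first term on the right is at least twice the second for some $r\le Cn^{1+O(\varepsilon)}$. Hence $A(t)\ge cr^{-\eta-\varepsilon}$, which is the required bound.

Finally, $D_\pi$ increases with time and never exceeds $1/(KR)=t_\times^{1-\eta/2}/K$. This proves the statement for $t\ge t_\times$. ∎

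### 4.5. Proof of Theorem 3

Criterion (9) with $B=\{0\}$ and the planar lower bound in (e) give $1/5\le K_c(R)\le K_{\rm BKT}$. Therefore (19), (20), and (22) hold at $K_c(R)$ for every $b<1/8$. They give the stated upper bounds and, by Theorem 1, $D(t)\asymp\chi(\sqrt t)$.

At $K_c(R)$, criterion (9) fails for every square in a layer. Thus

$$2K\sum_{|x|=r}G_{0x}+KR\chi(r)\ge1.$$

By (19), the second term is below $1/2$ for $r\le\sqrt t$, after decreasing the constant in the time window. Summing over $r$ gives $\chi(\sqrt t)\ge c\sqrt t$.

For fixed $K<K_{\rm BKT}$, planar exponential decay makes (9) true for a large square and small $R$. Hence $K_c(R)\to K_{\rm BKT}$ as $R\to0$.

At fixed $t$, the lower bounds of Section 4.4 use (10) only at finitely many distances. By (a), the correlations there are bounded below by those of a large free planar square, and these are continuous in $K$. Thus (10) holds at these distances with $\eta=1/4$ when $R<R_0(t,\varepsilon)$. The lower bounds follow. ∎

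### 4.6. Proof of Theorem 4

We use a fluctuation–response inequality of the kind discussed in [24]. Let $\zeta(\tau)=\min(1,2\tau/t)$. Transform a trajectory by adding $\lambda\zeta(\tau)$ to each angle accepted at time $\tau$. Let $\Xi$ be the derivative at $\lambda=0$ of the logarithm of the transformed path density. It is a compensated sum, over accepted moves, of derivatives of the logarithm of the acceptance probability.

This logarithm is Lipschitz in the angles and invariant under their common rotation. Let $\tau_y$ be the time of the preceding accepted move at $y$, or zero if there is none. A move at $(x,\tau)$ then contributes at most $(C/t)\sum_y(\tau-\tau_y)$ in modulus, where $y$ runs over $x$ and its neighbors.

Every spin accepts moves at a rate bounded below, so the ages $\tau-\tau_y$ have uniformly exponential tails. With $\mathbb E$ the average over runs, the martingale isometry gives $\mathbb E\,\Xi^2\le CN/t$.

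Put $Y=\sum_x\sin\theta_x(t)$. Differentiating its mean with respect to $\lambda$ gives

$$|\mathbb E\,Y\Xi|=\Big|\sum_x\mathbb E\,\zeta(\tau_x)\cos\theta_x(t)\Big|\ge N\big(|M(t)|-e^{-ct}\big),$$

because $\zeta(\tau_x)=1$ unless spin $x$ has not moved since time $t/2$. When $|M|\ge2e^{-ct}$, the Cauchy–Schwarz inequality yields $\mathbb EY^2\ge cNtM^2$. Since $\mathbb EY=0$ by symmetry, $N^2M^2U\ge\mathbb EY^2$, and the claim follows. ∎

### 4.7. Comparison with the simulations

Table 1 compares the estimates of [1] with the exact limiting exponents on the critical line.

**Table 1.** Relaxation exponents. The numerical columns are from [1] and refer to the ordered start. The last column follows from Theorem 3 and refers to the equilibrium start, with $R\to0$ before $t\to\infty$.

| $R$ | 1.0 | 0.8 | 0.01 | $\to0$ |
|---|---|---|---|---|
| $c_1$ | 0.29(3) | 0.27(3) | 0.13(3) | 1/16 |
| $c_U$ | 1.54(3) | 1.51(3) | 1.20(3) | 1 |
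| $3/c_U$, reported as $z$ in [1] | 1.95(3) | 1.99(3) | 2.51(3) | 3 |
| $z$ from $D(t)\asymp\chi(t^{1/z})$ | — | — | — | 2 |

Standard dynamic scaling assigns the same exponents to both starts. Under that assumption, the value 2.51 has a simple explanation: it comes from using $d=3$ in $c_U=d/z$ while the correlated regions are still passing from two dimensions to three. At $R=0.01$ one has $R^{-8/7}\approx190$, which lies inside the fitting interval $100\le t\le1000$ of [1]. This comparison is only indicative, because our constants are not explicit.

Three questions remain open. For the ordered start we have proved only $c_U\ge1$. On the critical line, $z=2$ holds throughout the stated window, but the matching lower bounds with exponents $1/8$ and $7/8$ are proved only for $R<R_0(t,\varepsilon)$. The asymptotic 3D exponents at fixed $R$ are not determined here.

Thus, the dynamic exponent of the superlattice model in its quasi-2D regime is exactly two. Weakening the interlayer exchange lengthens this regime: it lasts for a time $R^{-2/(2-\eta)+o(1)}$ at and below the BKT temperature, and for at least $R^{-8/7+o(1)}$ on the critical line.
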